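\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\out}{\mathsf{out}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\coD}{\mathrm{coD}}
\newcommand{\Cg}{\mathrm{Cg}}

\title{A Complexity Trichotomy for Substitutability\\ and other Properties of Quantified Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordeaux, Cadoli and Mancini extended consistency, substitutability and related notions to quantified constraints, obtaining nine \emph{deep} and five \emph{shallow} properties. They showed that deciding these properties is PSPACE-complete. For $\Sigma_k$ prefixes they left five of the deep properties between $\Pi_k^p$ and $\Pi_{k+1}^p$, and did not locate the shallow ones.

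In this paper we give the exact level of all fourteen properties, for both $\Sigma_k$ and $\Pi_k$ prefixes. We then classify the finite constraint languages over all finite domains into three types. For the first type, every property is decidable in polynomial time. For the second, eight deep properties are polynomial and all the shallow ones are coNP-complete. For the third, every property is PSPACE-complete, and we find its level under each bound on alternation. The remaining case is deep removability for languages of the second type. We prove that it is in coNP, that it is polynomial on Boolean domains, and that in general no criterion based on polymorphisms can describe it unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

\subsection{Quantified Constraints}

In a Quantified Constraint Satisfaction Problem (QCSP), each variable has a finite domain and is quantified existentially or universally. Solvers simplify such problems by discarding values that are useless or that can be replaced by others. Bordeaux, Cadoli and Mancini \cite{BCM} gave these simplifications a common basis, the \emph{outcomes} of a QCSP, and used it to define fourteen properties of values and variables.

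Their main complexity result is that these properties are PSPACE-complete \cite[Props.~11 and 12]{BCM}. With $k$ quantifier blocks, the first one existential, they prove that four of the properties are $\Pi_k^p$-complete, and that five more are $\Pi_k^p$-hard and belong to $\Pi_{k+1}^p$ \cite[Prop.~13]{BCM}. These results leave open the exact level of the other properties. They also do not say for which kinds of constraints the properties can be detected efficiently.

\subsection{The Cost of Reasoning with Quantified Constraints}

One might expect that detecting a property always costs about as much as solving the problem. To see why this is not so, consider the formula
\[
\exists U.\ \exists x\in\{0,1\}.\ \exists Z.\ \ x=0\ \vee\ C(U,Z),
\]
where $U$ and $Z$ are lists of Boolean variables. Can value 1 always replace value 0 for $x$? If all the other variables must keep their values, which is the \emph{deep} reading, the question is whether $\forall U\,\forall Z.\,C$ holds. If the variables after $x$ may be chosen again, which is the \emph{shallow} reading, it is whether $\forall U\,\exists Z.\,C$ holds. The second question has an alternation that the formula itself does not have.

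The difference persists when the constraints are restricted. Quantified Horn formulae and quantified 2-CNF formulae can both be solved in polynomial time. We shall see that shallow substitutability is coNP-complete for the former and polynomial for the latter, and that a single ternary relation marks this border on every finite domain.

\subsection{Overview of the Results}

Sections~\ref{sec:qcsp} and~\ref{sec:props} recall the framework, and correct a statement of \cite{BCM} about removability. Section~\ref{sec:levels} gives the exact level of each property in the polynomial hierarchy (Proposition~\ref{p:levels}). Section~\ref{sec:lang} contains our main result, a trichotomy over all finite constraint languages (Proposition~\ref{p:main}). It settles thirteen properties for every language and every prefix class. For the fourteenth, deep removability, it settles two of the three types of language, and we show that the remaining type behaves non-uniformly (Proposition~\ref{p:neg}). Related work is discussed in Section~\ref{sec:concl}. All proofs are in Appendix~\ref{app}.

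\section{Quantified Constraint Satisfaction Problems}\label{sec:qcsp}

\subsection{Definition of QCSP}

\begin{definition}
A \emph{QCSP} over a finite set $\D$ is a formula
\[
\phi:\quad Q_1x_1\in D_{x_1}\ \dots\ Q_nx_n\in D_{x_n}.\ C,
\]
where $Q_j\in\{\exists,\forall\}$, each \emph{domain} $D_{x_j}$ is a non-empty subset of $\D$, and $C$ is a conjunction of constraints on $X=\{x_1,\dots,x_n\}$.
\end{definition}

As in \cite{BCM}, every variable has its own domain, and the domains are part of the input. The set of tuples in $\prod_{x\in X}D_x$ that satisfy $C$ is denoted by $\sol$. We write $t[x:=b]$ for the tuple $t$ with its value on $x$ changed to $b$, and $t|_V$ for its restriction to $V$. The restrictions to the first $j$ and the first $j-1$ variables are $t_{\le j}$ and $t_{<j}$.

A $\Sigma_k$ \emph{prefix} consists of $k$ alternating blocks of quantifiers, possibly empty, the first of which is existential. This is the convention used in the proof of \cite[Prop.~13]{BCM}. In a $\Pi_k$ \emph{prefix} the first block is universal.

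\subsection{Game-Theoretic Material}

A \emph{strategy} gives each existential variable a value as a function of the earlier universal variables. Its \emph{scenarios} are the tuples that it produces as the universal variables range over their domains. It is \emph{winning} if all its scenarios are in $\sol$.

\begin{definition}[\cite{BCM}]
An \emph{outcome} is a scenario of some winning strategy. The set of outcomes is denoted by $\out$.
\end{definition}

It is convenient to argue with positions instead of strategies. A \emph{position} of length $j$ assigns to $x_1,\dots,x_j$ values from their domains. It is \emph{winning} if the rest of the formula is true under this assignment. Let $W_j$ be the set of winning positions of length $j$, so that $W_n=\sol$. We shall often use the following elementary fact.

\begin{proposition}\label{p:out}
A tuple $t$ is an outcome iff $t_{\le j}\in W_j$ for all $0\le j\le n$. It is enough to check this for $j=n$ and for those $j$ such that $x_{j+1}$ begins a universal block. Every position whose prefixes, including itself, are all winning extends to an outcome.
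\end{proposition}

\section{Definitions of the Properties}\label{sec:props}

\subsection{Deep and Shallow Definitions}

We restate the definitions of \cite{BCM} as comparisons between sets. Fix a variable $x=x_i$, and for $a\in D_x$ let
\[
O_a=\{t|_{X\setminus\{x\}} : t\in\out,\ t_x=a\},\qquad
S_a=\{t_{<i} : t\in\out,\ t_x=a\}.
\]

\begin{definition}\label{d:props}
Let $a,b$ range over $D_x$. Each of the following five properties has a \emph{deep} version, in which $R_c=O_c$ for all $c$, and a \emph{shallow} version, in which $R_c=S_c$ for all $c$:
\[
\begin{array}{rcl}
\textsl{substitutable}(x,a,b)&\equiv&R_a\subseteq R_b,\\
\textsl{interchangeable}(x,a,b)&\equiv&R_a=R_b,\\
\textsl{fixable}(x,a)&\equiv&R_b\subseteq R_a\text{ for all }b,\\
\textsl{irrelevant}(x)&\equiv&R_a=R_b\text{ for all }a,b,\\
\textsl{removable}(x,a)&\equiv&R_a\subseteq\bigcup_{b\ne a}R_b.
\end{array}
\]
The following four properties are also counted as deep:
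\[
\begin{array}{rcl}
\textsl{inconsistent}(x,a)&\equiv&O_a=\emptyset,\\
\textsl{implied}(x,a)&\equiv&O_b=\emptyset\text{ for all }b\neq a,\\
\textsl{determined}(x)&\equiv&O_a\cap O_b=\emptyset\text{ for all }a\ne b,\\
\textsl{dependent}(V,x)&\equiv&\text{any two outcomes that agree on $V$ agree on $x$}.
\end{array}
\]
\end{definition}

The input of each decision problem is a QCSP together with the arguments of the property. All fourteen properties hold when the QCSP is false.

\subsection{Outcomes vs.\ Solutions}

For deep substitutability, the modified tuple need only be tested for being a solution. This is part of \cite[Prop.~2]{BCM}, and we include a short proof.

\begin{proposition}[\cite{BCM}]\label{p:sol}
We have $O_a\subseteq O_b$ iff $t[x:=b]\in\sol$ for every outcome $t$ with $t_x=a$.
\end{proposition}

The analogous statement for removability, also made in \cite[Prop.~2]{BCM}, fails when $x$ has three values.

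\begin{example}\label{e:rem}
The outcomes of $\exists x\in\{0,1,2\}.\ \forall y\in\{0,1\}.\ x\neq y$ are $\langle2,0\rangle$ and $\langle2,1\rangle$. In each of them, changing $x$ to $1-y$ gives a solution. Yet value 2 is not removable, and deleting it makes the formula false. The replacement depends on $y$, which is unknown when $x$ is chosen. Since 2 becomes removable when $y$ is made existential, the example also refutes the removability item of \cite[Prop.~3]{BCM}.
\end{example}

Throughout, removability has its original meaning, that of Definition~\ref{d:props}.

\section{Complexity Results}\label{sec:levels}

\subsection{Encoding Issues}

In this section $C$ is a Boolean circuit that reads the binary codes of the values. The upper bounds therefore apply to every encoding in which membership in $\sol$ can be tested in polynomial time. Domains are given as lists unless we say otherwise. Completeness refers to polynomial-time many-one reductions. We write $\coD_k^p$ for the class of languages $L\cup L'$ with $L\in\Sigma_k^p$ and $L'\in\Pi_k^p$.

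\subsection{Complexity Characterizations}

\begin{proposition}\label{p:levels}
Each of the fourteen properties is complete for the class shown below, and hardness holds for Boolean domains.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
prefix & deep properties & shallow properties\\\hline
$\Sigma_k$, $k\ge1$ & $\Pi_k^p$ & $\Pi_{k+1}^p$\\
$\Pi_k$, $k\ge2$ & $\Sigma_k^p$ & $\coD_k^p$
\end{tabular}
\end{center}
If domains may be intervals with bounds written in binary, there is one change: deep removability is then complete for the class in the last column.
\end{proposition}

The gap in \cite[Prop.~13]{BCM} thus closes at its lower end, and the upper end is the exact level of the shallow properties.

\section{Restricted Constraint Languages}\label{sec:lang}

\subsection{Three Types of Languages}

A \emph{language} is a finite set $\Gamma$ of relations on a fixed finite set $\D$. A QCSP is \emph{over} $\Gamma$ if each constraint applies a relation of $\Gamma$ to a list of variables, not necessarily distinct. The domains remain arbitrary non-empty subsets of $\D$.

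A \emph{pp-formula} is built by conjunction and existential quantification from the relations of $\Gamma$, equality, and all unary relations on $\D$. A relation expressed by such a formula is \emph{definable}. A \emph{polymorphism} is an operation on $\D$ that, applied coordinatewise, preserves the relations of $\Gamma$ and all unary relations. Polymorphisms are thus always \emph{conservative} here: they return one of their arguments. A relation is definable iff every polymorphism preserves it \cite{Geiger,BKKR}. A \emph{pair} is a two-element subset of $\D$.

\begin{definition}
A \emph{switch} is a relation
\[
\sigma=\{(p,q,q')\in\{0,1\}\times\{\alpha,\beta\}^2 \;:\; p=1\rightarrow q=q'\},
\]
where $0,1$ name the elements of some pair, in either order, and $\{\alpha,\beta\}$ is any pair. A language is
\begin{itemize}
\item \emph{hard} if there is a pair on which every polymorphism restricts to a projection;
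\item \emph{switching} if it is not hard and some switch is definable;
\item \emph{switch-free} if no switch is definable.
\end{itemize}
\end{definition}

A hard language defines every relation on the pair in question, so the three types are disjoint. The type of a language can be computed: hardness depends only on the ternary polymorphisms (see (F1) in the appendix), and preservation of a switch, which has six tuples, only on those of arity six.

\begin{proposition}[Main result]\label{p:main}
Let $\Gamma$ be a finite language on a finite set. For QCSPs over $\Gamma$ with arbitrary prefixes, the properties have the following complexity.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
type of $\Gamma$ & deep, except removability & deep removability & shallow\\\hline
switch-free & in P & in P & in P\\
switching & in P & in coNP & coNP-complete\\
hard & PSPACE-complete & PSPACE-complete & PSPACE-complete
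\end{tabular}
\end{center}
For bounded alternation:
\begin{itemize}
\item The coNP-hardness in the second row holds without universal variables.
\item If $\Gamma$ is hard, the table of Proposition~\ref{p:levels} holds over $\Gamma$ for every prefix class whose last block is existential ($\Sigma_k$ with $k$ odd, $\Pi_k$ with $k$ even). Allowing a further universal block at the end does not change the complexity.
\item For $\Pi_1$ prefixes, all the properties are in P for every $\Gamma$.
\end{itemize}
\end{proposition}

\begin{example}
Horn clauses of length three form a switching language: they are preserved by $\wedge$, and a switch is a conjunction of two of them. Clauses of length two, and linear equations modulo 2 in three variables, form switch-free languages. They are preserved by the majority and the minority operation respectively, and neither operation preserves a switch.
\end{example}

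\subsection{Positive Results}

The algorithms behind Proposition~\ref{p:main} have two ingredients. The first eliminates the universal quantifiers.

\begin{proposition}\label{p:collapse}
If $\Gamma$ is not hard, then pp-formulae defining $W_j$, $\out$, $O_a$ and $S_a$ can be computed in polynomial time from a QCSP over $\Gamma$.
\end{proposition}

The second eliminates negation. It lets us decide containment in a \emph{union} of boundedly many relations, which is what removability requires.

\begin{proposition}\label{p:compl}
Let $\Gamma$ be switch-free. From a pp-formula defining $R\subseteq\D^m$ one can compute, in polynomial time, a list of pp-formulae whose disjunction defines $\D^m\setminus R$.
\end{proposition}

Example~\ref{e:rem} used a variable with three values followed by a universal variable. If either feature is absent, deep removability is as easy as the other deep properties.

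\begin{proposition}\label{p:rem}
If $\Gamma$ is not hard, deep removability is decidable in polynomial time on the instances in which $|D_x|\le2$ or no universal variable follows $x$.
\end{proposition}

All fourteen properties are therefore classified for Boolean languages, and for ordinary CSPs on any finite domain.

\subsection{Negative Results}

It is natural to try to replace the entry ``in coNP'' by ``in P'' or by ``coNP-complete'', perhaps after dividing the switching languages by a further condition on their polymorphisms. Unless $\mathrm P=\mathrm{NP}$, this cannot be done.

\begin{proposition}\label{p:neg}
There are two switching languages $\Gamma_1\subseteq\Gamma_2$ on $\{0,1,2\}$, with the same polymorphisms, such that deep removability is in P over $\Gamma_1$ and coNP-complete over $\Gamma_2$. One universal variable suffices for the hardness.
\end{proposition}

\section{Concluding Remarks}\label{sec:concl}

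\subsection{Related Works}

Substitutability and interchangeability are due to Freuder \cite{Freuder}. For unquantified constraints, Bordeaux, Cadoli and Mancini \cite{BCM08} prove that the deep properties are coNP-complete and give tractable cases, including Schaefer's classes for most of the properties. Jonsson and Krokhin \cite{JK} study frozen variables, that is, implied values, over constraint languages.

The \emph{truth} of QCSPs in which every variable has its own domain was classified by Bodirsky and Chen \cite{BC}. Proposition~\ref{p:collapse} is a form of the collapsing technique of Chen \cite{Chen} (see also \cite{BC,ZM}), and we claim no novelty for the technique. Truth of Boolean QCSPs under bounded alternation was classified by Hemaspaandra \cite{Hem}. If all variables must range over the whole of $\D$, even truth has a much more intricate complexity \cite{ZM,Zhuk}, and our classification does not address that model.

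The closest result to our trichotomy concerns containment between two given pp-formulae. Bova, Chen and Valeriote \cite{BCV} showed that this problem is in P, coNP-complete or $\Pi_2^p$-complete, subject to two conjectures that have since been proved, one of them by Barto \cite{Barto}. Our algebraic borders are theirs, specialized to conservative polymorphisms. Our problems differ in that the sets compared come from one formula, involve alternating quantifiers, and may be unions. The switch is a two-valued case of their pentagons, and series-parallel networks of such relations also appear in \cite{Zhuk}. The link between switches and congruence modularity can be derived from a criterion of Freese and Valeriote \cite{FV}, although we prove it directly. The patterns in the proof of Proposition~\ref{p:compl} are a variant of the signatures used for compact representations \cite{BD,BIMMVW,IMMVW}.

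\subsection{Conclusion}

For eight of the deep properties, detection is tractable for the same languages as solving. The shallow properties cost one more level of the polynomial hierarchy on $\Sigma_k$ prefixes, and they are intractable as soon as a switch is definable. One question remains open: we have not determined which switching languages have a polynomial test for deep removability, nor whether this problem is always either in P or coNP-complete. By Proposition~\ref{p:neg}, an answer will need a finer invariant than polymorphisms.

\appendix
\section{Proofs of the Propositions}\label{app}

Besides the description of definable relations by polymorphisms, we use the following published results.

\begin{itemize}
\item[(F1)] A clone of idempotent operations on $\{0,1\}$ that contains a non-projection contains $\wedge$, $\vee$, the majority operation or the minority operation $x\oplus y\oplus z$ \cite{Post}. Hence, if $\Gamma$ is not hard, then on each pair some polymorphism restricts to one of these four.

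\item[(F2)] If on each pair some polymorphism restricts to one of these four operations, then satisfiability of pp-formulae is in P \cite{Bulatov}.

\item[(F3)] A variety is congruence modular iff its free algebra on $a,b,c,d$ satisfies $(a,b)\in\Cg(c,d)\vee(\eta_1\wedge\eta_2)$, where $\eta_1=\Cg((a,b),(c,d))$ and $\eta_2=\Cg((a,c),(b,d))$ \cite{Day}. Here $\Cg$ denotes the generated congruence.

\item[(F4)] If the algebra of all operations preserving a finite set of relations on a finite set generates a congruence modular variety, then it has few subpowers \cite{Barto}. It therefore has an \emph{edge operation} \cite{BIMMVW}. This is an operation $e$ of some arity $r+3$, with $r\ge0$, such that
\[
e(y,y,x,x,\dots,x)=e(y,x,y,x,\dots,x)=x,
\]
and such that $e$ returns $x$ whenever all its arguments are $x$ except for one of the last $r$.

\item[(F5)] Truth of quantified Boolean circuits is $\Sigma_k^p$-complete for $\Sigma_k$ prefixes, $\Pi_k^p$-complete for $\Pi_k$ prefixes, and PSPACE-complete in general \cite{Stock}.
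\end{itemize}

Proposition~\ref{p:main} is proved after Propositions~\ref{p:collapse} and~\ref{p:compl}, on which it depends.

\begin{proof}[\textbf{Proof of Proposition~\ref{p:out}}]
A winning strategy shows that every prefix of each of its scenarios is winning. Conversely, suppose that all prefixes of $t$ are winning. Let the existential player follow $t$ while the play agrees with $t$, and otherwise move to any winning position. Every position reached is winning, so this is a winning strategy, and $t$ is one of its scenarios.

Being winning passes from $t_{\le j}$ to $t_{\le j+1}$ when $x_{j+1}$ is universal, and from $t_{\le j+1}$ to $t_{\le j}$ when $x_{j+1}$ is existential. This gives the second claim. The third holds because every winning position of length less than $n$ has a winning extension.
\end{proof}

In particular, for $t\in\out$, $x=x_i$ and $b\in D_x$,
\begin{equation}\label{eq:S}
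t_{<i}\in S_b\iff (t_{<i},b)\in W_i.
\end{equation}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:sol}}]
One direction follows from $\out\subseteq\sol$. For the other, we show by downward induction on $j\ge i$ that $t[x:=b]_{\le j}\in W_j$ for every outcome $t$ with $t_x=a$. The case $j=n$ is the hypothesis. If $x_{j+1}$ is existential, apply the induction hypothesis to $t$. If it is universal, then for every $c$ in its domain the position $(t_{\le j},c)$ extends to an outcome, by Proposition~\ref{p:out}. The induction hypothesis gives $(t[x:=b]_{\le j},c)\in W_{j+1}$ for all these $c$, as required. Prefixes of length less than $i$ are unchanged, so $t[x:=b]\in\out$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:levels}} (membership)]
Take a $\Sigma_k$ prefix. At most $k-1$ blocks remain from the beginning of any universal block. By Proposition~\ref{p:out}, the predicate $t\in\out$ is therefore in $\Pi_{k-1}^p$, where $\Pi_0^p=\mathrm P$. The failure of a deep property is verified by guessing at most two tuples and making polynomially many queries to this predicate. So failure is in $\Sigma_k^p$. By \eqref{eq:S}, the failure of a shallow property is verified in the same way with additional queries to $W_i$, which is in $\Sigma_k^p$. So failure is in $\Sigma_{k+1}^p$.

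With interval domains, only removability needs further comment, since for the other properties the offending value can be guessed. The queries ``some $b\ne a$ has $t[x:=b]\in\out$'' and ``some $b\neq a$ has $(t_{<i},b)\in W_i$'' are in $\Sigma_k^p$. Hence both forms of removability are in $\Pi_{k+1}^p$.

Now let $\phi$ have a $\Pi_k$ prefix. Making its first block existential gives a QCSP $\phi'$ with a $\Sigma_{k-1}$ prefix. If $\phi$ is true, then $\phi$ and $\phi'$ have the same winning positions, and so the same outcomes. Thus a property holds in $\phi$ iff $\phi$ is false or the property holds in $\phi'$. Falsity of $\phi$ is in $\Sigma_k^p$, and the second row follows from the first.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:levels}} (hardness)]
For QCSPs $\phi$ and $\psi$ on disjoint variables, let $\phi+\psi$ be obtained by interleaving their prefixes and conjoining their constraints. A position is winning iff both its parts are, so the outcomes are the pairs of outcomes. Hence, for arguments taken from $\psi$,
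\begin{equation}\label{eq:sum}
\text{a property holds in $\phi+\psi$ iff $\phi$ is false or it holds in $\psi$.}
\end{equation}

\emph{Deep properties.} Let $\psi_0$ be $\exists x,x'\in\{0,1\}.\ x=0$. All fourteen properties fail in $\psi_0$ for suitable arguments. For $x$, value 0 is not inconsistent, not removable, and neither substitutable to nor interchangeable with 1. Value 1 is neither implied nor fixable, and $x$ is not irrelevant. The variable $x'$ is neither determined nor dependent on $\emptyset$. Placing $x,x'$ in an existential block of $\phi$ reduces the falsity of $\phi$ to each property, by \eqref{eq:sum}. With (F5), this gives the column for the deep properties.

\emph{Shallow properties.} Given a Boolean formula $\chi=\forall U\,\exists M_1\,\forall M_2\dots Q_kM_k.\ C$, consider the $\Sigma_k$ instance
\[
\exists U\ \exists x\in\{0,1\}\ \exists M_1\ \forall M_2\dots Q_kM_k.\ \ x=0\vee C .
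\]
Here $S_0$ contains every assignment to $U$, and $S_1$ contains those that satisfy $\exists M_1\dots Q_kM_k.\,C$. With the arguments used above, each of the five shallow properties says that $S_0\subseteq S_1$, that is, that $\chi$ is true. This proves $\Pi_{k+1}^p$-hardness.

\emph{Deep removability with intervals.} Let $k\ge2$, take the same $\chi$, and let $m=|M_1|$. Let $x$ range over $[0,2^{m+1}]$. When $x>0$, read the bits of $x-1$ as an assignment to $M_1$ and a further bit $\epsilon$. Consider
\[
\exists U\ \exists x\ \forall y\in\{0,1\}\ \forall M_2\dots Q_kM_k.\ \ x=0\vee y=\epsilon\vee C .
\]
Every tuple $t$ with $t_x=0$ is an outcome. If $t[x:=b]$ is an outcome for some $b>0$, then the branch $y\ne\epsilon$ shows that $t|_U$ and the assignment coded by $b$ satisfy $\forall M_2\dots Q_kM_k.\,C$. Conversely, given such an assignment, let $b$ code it together with $\epsilon=t_y$. Then all prefixes of $t[x:=b]$ are winning. So 0 is deep-removable iff $\chi$ is true. For $k=1$, omit $y$ and $\epsilon$ and use $[0,2^m]$.

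\emph{The class $\coD_k^p$.} Let $L\in\Sigma_k^p$ and $L'\in\Pi_k^p$. Reduce $L$ to the falsity of a $\Pi_k$ instance $\phi$. By the last two paragraphs, reduce $L'$ to the property in a $\Sigma_{k-1}$ instance $\psi$. Put the variables of $\psi$ in blocks $2,\dots,k$ of $\phi$. Then \eqref{eq:sum} gives a reduction from $L\cup L'$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:collapse}}]
It suffices to treat $W_j$. By Proposition~\ref{p:out}, the other sets are obtained from the $W_j$ by conjunction, fixing a value, and projection.

An \emph{adversary} $H$ assigns a non-empty set $H_y\subseteq D_y$ to each universal variable $y$ after $x_j$. It \emph{refutes} a position $u$ of length $j$ if $u$ is not winning when each $D_y$ is replaced by $H_y$. A position is winning iff no adversary refutes it. We show that polynomially many adversaries suffice.

\emph{Composition.} Let $f$ be a ternary polymorphism, and suppose that $H_y\subseteq f(H^1_y,H^2_y,H^3_y)$ for all $y$. If $H$ refutes $u$, then so does some $H^l$. Otherwise the existential player can run three winning plays from $u$, one against each $H^l$. She writes each move of $H$ as $f(c^1,c^2,c^3)$ with $c^l\in H_y^l$, passes $c^l$ to the $l$-th play, and combines her three answers by $f$. The resulting tuple extends $u$ and is the image under $f$ of three solutions, so it is a solution.

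\emph{Shifting.} By (F1), the elements of any pair can be named $a,b$ so that some ternary polymorphism $f$ satisfies one of
\[
\text{(i)}\ \ f(b,a,a)=f(a,b,a)=f(a,a,b)=a,\qquad
\text{(ii)}\ \ f(a,b,b)=f(b,a,b)=f(b,b,a)=a.
\]
To \emph{shift} $y$ is to replace $H_y$ by $(H_y\setminus\{a\})\cup\{b\}$. Suppose that $H$ refutes $u$, and that $y_1,y_2,y_3$ are distinct variables with $a\in H_{y_l}$ and $b\in D_{y_l}$. Obtain $H^l$ from $H$ by shifting $y_l$ in case (i), and by shifting the other two variables in case (ii). The hypothesis of the composition step holds: the value $a$ at $y_l$ is supplied by (i) or (ii), and every other value by $f(c,c,c)=c$. So we can shift at least one of the three variables and still refute $u$.

\emph{Normal form.} Start with any adversary that refutes $u$. For each non-empty $B\subseteq\D$, treat the variables with domain $B$ as follows. At first all elements of $B$ are \emph{active}. While two elements are active, name them $a,b$ as above. Shift until at most two of these variables have $a\in H_y$, and then make $a$ inactive. Shifts introduce only active values, so the bound on $a$ persists. At the end one active value $e_B$ remains, and $H_y=\{e_B\}$ for all but at most $2(|B|-1)$ of these variables.

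So it suffices to consider the adversaries that, for some choice of the values $e_B$, satisfy $H_y=\{e_{D_y}\}$ for all but $\kappa$ variables, where $\kappa$ depends only on $\D$. There are $O(n^\kappa)$ of them, and each has at most $|\D|^\kappa$ plays. For each one, expand the universal quantifiers into conjunctions over the sets $H_y$, and express domains and constants by unary relations. This gives a pp-formula of linear size which says that $u$ is a position not refuted by $H$. The conjunction of these formulae defines $W_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:compl}}]
\emph{Step 1: there is an edge polymorphism.} Let $\mathbf A$ be the algebra of polymorphisms, which is idempotent. By (F4), it suffices to show that its variety is congruence modular. Let $\mathbf F$ be the free algebra of this variety on two generators $\mathsf x,\mathsf y$, viewed as a subalgebra of $\mathbf A^{\D\times\D}$.

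Map the free algebra of (F3) to $\mathbf F^2$ by sending $a,b,c,d$ to $(\mathsf x,\mathsf x)$, $(\mathsf x,\mathsf y)$, $(\mathsf y,\mathsf x)$, $(\mathsf y,\mathsf y)$. The kernel is $\eta_1\wedge\eta_2$. By idempotence the image contains $\{\mathsf x,\mathsf y\}\times F$, and hence all of $F^2$. Let $\theta$ be the congruence of $\mathbf F^2$ generated by $((\mathsf y,\mathsf x),(\mathsf y,\mathsf y))$, and for $p\in F$ put
\[
\theta_p=\{(u,v) : ((p,u),(p,v))\in\theta\}.
\]
By idempotence, each $\theta_p$ is a congruence of $\mathbf F$ whose classes are subalgebras. Also $\Theta=\{(p,u,v):(u,v)\in\theta_p\}$ is a subalgebra of $\mathbf F^3$. We have $(\mathsf x,\mathsf y)\in\theta_{\mathsf y}$, and by (F3) we need $(\mathsf x,\mathsf y)\in\theta_{\mathsf x}$. We prove that $\theta_p\subseteq\theta_{\mathsf x}$ for every $p$.

Otherwise choose $p$ and $(u,v)\in\theta_p\setminus\theta_{\mathsf x}$ so as to minimize $\delta(p,\mathsf x)+\delta(u,v)$, where $\delta$ is the Hamming distance. Pick coordinates $i,j$ with $p_i\ne\mathsf x_i$ and $u_j\ne v_j$. The six triples
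\[
(\mathsf x,u,u),\ (\mathsf x,v,v),\ (p,u,u),\ (p,u,v),\ (p,v,u),\ (p,v,v)
\]
lie in $\Theta$, and their values at the coordinates $(i,j,j)$ form a switch. Some polymorphism does not preserve this switch. Being conservative, it produces $(\mathsf x_i,u_j,v_j)$ or $(\mathsf x_i,v_j,u_j)$. Apply it to the corresponding triples, and exchange the last two entries if necessary. We obtain $(p',u',v')\in\Theta$ with $p'_i=\mathsf x_i$, $u'_j=u_j$ and $v'_j=v_j$.

The element $p'$ is generated by $\mathsf x,p$, and $u',v'$ are generated by $u,v$. Hence $\delta(p',\mathsf x)<\delta(p,\mathsf x)$ and $\delta(u',v')\le\delta(u,v)$, so minimality gives $(u',v')\in\theta_{\mathsf x}$. Moreover $u'$ and $v'$ lie in the $\theta_p$-class of $u$ and $v$, and both $\delta(u,u')$ and $\delta(v,v')$ are smaller than $\delta(u,v)$. So minimality also gives $(u,u'),(v',v)\in\theta_{\mathsf x}$. Then $(u,v)\in\theta_{\mathsf x}$, a contradiction.

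\emph{Step 2: the list.} Fix an edge polymorphism $e$ of arity $r+3$. Since $\Gamma$ is not hard, (F2) applies. If $R$ is empty, output a formula for $\D^m$. Assume now that $R\neq\emptyset$.

A \emph{pattern} is a tuple $\pi=(j,I,\tau,a,b)$ with $1\le j\le m$, $I\subseteq\{1,\dots,j-1\}$, $|I|\le r$, $\tau\in\D^I$ and $a,b\in\D$. It is \emph{realized} if there are $v,w\in R$ with
\[
v_{<j}=w_{<j},\qquad v|_I=\tau,\qquad v_j=a,\qquad w_j=b.
\]
There are polynomially many patterns, and (F2) decides whether each is realized. For every unrealized pattern, output a pp-formula for
\[
T_\pi=\{t\in\D^m:\ t|_I=\tau,\ t_j=b,\ \exists u\in R.\ u_{<j}=t_{<j}\wedge u_j=a\}.
\]
The set $T_\pi$ is disjoint from $R$, since otherwise $u$ and $t$ would realize $\pi$.

Conversely, let $t\notin R$. Let $j$ be least such that no tuple of $R$ begins with $t_{\le j}$, and take $u\in R$ with $u_{<j}=t_{<j}$. Choose an inclusion-minimal $J\subseteq\{1,\dots,j-1\}$ such that no tuple of $R$ agrees with $t$ on $J\cup\{j\}$. Choose $I\subseteq J$ of size $\min(r,|J|)$. We claim that $\pi=(j,I,t|_I,u_j,t_j)$ is unrealized. This completes the proof, since $u$ then witnesses $t\in T_\pi$.

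Suppose that $v,w$ realize $\pi$. If $I=J$, then $w$ contradicts the choice of $J$. Otherwise write $I=\{i_1,\dots,i_r\}$. By the minimality of $J$, for each $l$ some $z^l\in R$ agrees with $t$ on $(J\cup\{j\})\setminus\{i_l\}$. Consider $z=e(v,w,u,z^1,\dots,z^r)\in R$.
\begin{itemize}
\item At $j$, we have $z_j=e(u_j,t_j,u_j,t_j,\dots,t_j)=t_j$.
\item At $i\in J\setminus I$, we have $z_i=e(v_i,v_i,t_i,t_i,\dots,t_i)=t_i$.
\item At $i_l$, all arguments except $z^l$ agree with $t$, so $z_{i_l}=t_{i_l}$.
\end{itemize}
Thus $z$ agrees with $t$ on $J\cup\{j\}$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:main}} (membership)]
Suppose that $\Gamma$ is not hard. We combine Proposition~\ref{p:collapse} with (F2). Inconsistency and implication are emptiness tests on the sets $O_c$. Determinacy and dependence are decided by asking, for each $a\ne b$, for two outcomes with values $a$ and $b$ on $x$ that agree on the prescribed variables.

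Call a \emph{$b$-conflict} an assignment to $x$ and to the variables of one constraint, with $x=a$, that violates this constraint once $x$ is changed to $b$. Arities are bounded, so there are polynomially many $b$-conflicts. By Proposition~\ref{p:sol}, $O_a\not\subseteq O_b$ iff some outcome extends a $b$-conflict, and this can be tested in polynomial time. This decides deep substitutability, interchangeability, fixability and irrelevance.

Membership in $O_c$ and in $S_c$ is in P, so the six remaining properties are in coNP. Each of them is a conjunction of boundedly many inclusions $R_a\subseteq\bigcup_{b\in B}R_b$ with $B\subseteq\D$. If $\Gamma$ is switch-free, apply Proposition~\ref{p:compl} to each $R_b$. The inclusion fails iff one can pick a formula from each of the $|B|$ lists so that their conjunction with $R_a$ is satisfiable. There are polynomially many choices, so these properties are in P as well.

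Now let $\Gamma$ be arbitrary. Membership in PSPACE is shown in \cite{BCM}, and also follows from Proposition~\ref{p:out}. If only universal variables follow $x_j$, then $W_j$ is in P, because each constraint can be checked separately. A final universal block therefore adds no alternation to any predicate $W_j$, and the membership proof of Proposition~\ref{p:levels} applies without counting that block. Finally, for a $\Pi_1$ prefix truth is in P, and $\out$ is either empty or the product of the domains. In both cases every property is immediate to decide.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:main}} (hardness)]
\emph{Simulating a relation.} Let $\rho$ be a non-empty definable relation in which no two coordinates are always equal. Suppose that $\rho$ is applied to variables whose domains lie in the corresponding projections of $\rho$. In a fixed definition of $\rho$, remove the equalities by identifying variables. This never identifies two free variables. Unary atoms on free variables are implied by the domains and can be dropped. Unary atoms on a bound variable become its domain.

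We can thus replace each $\rho$-constraint by constraints over $\Gamma$, with fresh existential variables at the end of the prefix. The old domains and the sets $W_0,\dots,W_n$ are unchanged. Hence so are the truth of the instance and the sets $S_a$ of the old variables.

\emph{Hard languages.} Name the elements of a pair witnessing hardness $0$ and $1$. The relations given by clauses of length three are definable and can be simulated. A circuit can be turned into such clauses, with repeated variables allowed, by adding existential variables for its gates at the end of the prefix. So every Boolean circuit instance can be translated into an instance over $\Gamma$ with the same truth value and the same shallow properties. The translation preserves any prefix class whose last block is existential. This transfers the shallow lower bounds of Proposition~\ref{p:levels}.

For the deep ones, translate $\phi$ and $\psi_0$ separately and use \eqref{eq:sum}. The translation of $\psi_0$ is true, forces $x=0$, and leaves $x'$ unconstrained, so all fourteen properties still fail in it. With an unrestricted prefix for $\phi$, the same reduction gives PSPACE-hardness of all fourteen.

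\emph{Switching languages.} Let $\sigma$ be a definable switch, which can be simulated as above. Let $c_1\wedge\dots\wedge c_m$ be a CNF formula. We build a purely existential instance. Its first variables are $p_\ell\in\{0,1\}$, one for each literal $\ell$. Next comes $x\in\{0,1\}$. Last come variables with domain $\{\alpha,\beta\}$, namely $q_1,\dots,q_m$ and one $w_v$ for each propositional variable $v$. We write $\alpha$ and $\beta$ for two further variables with these singleton domains, and put $q_0=\alpha$. The constraints are
\begin{align}
&\sigma(p_v,\alpha,w_v)\wedge\sigma(p_{\neg v},w_v,\beta)&&\text{for each variable }v,\label{eq:cons}\\
&\sigma(p_\ell,q_{j-1},q_j)&&\text{for each $j$ and each literal $\ell$ of $c_j$},\label{eq:chain}
\end{align}
together with $\sigma(x,q_m,\beta)$.

Call $p$ \emph{coherent} if no $v$ has $p_v=p_{\neg v}=1$, and \emph{covering} if every clause has a literal $\ell$ with $p_\ell=1$. The CNF formula is satisfiable iff some $p$ is coherent and covering. Constraints \eqref{eq:cons} can be satisfied iff $p$ is coherent. Constraints \eqref{eq:chain} always allow $q_m=q_0$, and they allow $q_m\ne q_0$ iff $p$ is not covering. So $S_0$ is the set of coherent $p$, and $S_1$ is the set of coherent $p$ that are not covering.

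Since $S_1\subseteq S_0$, the shallow properties $\textsl{substitutable}(x,0,1)$, $\textsl{interchangeable}(x,0,1)$, $\textsl{fixable}(x,1)$, $\textsl{irrelevant}(x)$ and $\textsl{removable}(x,0)$ all say that $S_0\subseteq S_1$. This holds iff the CNF formula is unsatisfiable.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:rem}}]
If $|D_x|=1$, deep removability is inconsistency. If $|D_x|=2$, it is deep substitutability to the other value. Suppose now that no universal variable follows $x$. By Proposition~\ref{p:out}, for $t\in\out$ we have $t[x:=b]\in\out$ iff $t[x:=b]\in\sol$. So removability of $a$ fails iff some outcome with $t_x=a$ extends a $b$-conflict for every $b\in D_x\setminus\{a\}$. There are polynomially many ways to choose these conflicts, and each choice is tested by Proposition~\ref{p:collapse} and (F2).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:neg}}]
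Let $\sigma$ be the switch with $\alpha=0$ and $\beta=1$. Put
\[
E=\{(0,0,0),(1,1,0),(2,1,1)\},\qquad
K_c=\{(x,g)\in\{0,1,2\}\times\{0,1\}: x=c\rightarrow g=0\},
\]
and let $\Gamma_1=\{\sigma,E\}$ and $\Gamma_2=\{\sigma,E,K_1,K_2\}$. We have
\begin{align*}
K_1(x,g)&\iff\exists u,v,w.\ E(x,u,v)\wedge\sigma(u,g,w)\wedge\sigma(w,v,1),\\
K_2(x,g)&\iff\exists u,v.\ E(x,u,v)\wedge\sigma(v,g,0).
\end{align*}
So the two languages have the same polymorphisms. One of these is $\min$, which is not a projection on any pair. Both languages are therefore switching.

\emph{The language $\Gamma_1$.} If $x$ occurs in no constraint, all the sets $O_c$ with $c\in D_x$ are equal. If it occurs in a $\sigma$-constraint, or in the second or third place of an $E$-constraint, then at most two of them are non-empty. Otherwise it occurs in the first place of an $E$-constraint whose other variables determine it, and the sets are pairwise disjoint. In each case $a$ is deep-removable iff $O_a=\emptyset$ or $O_a\subseteq O_b$ for a single $b\ne a$. By Proposition~\ref{p:main}, this can be tested in polynomial time.

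\emph{The language $\Gamma_2$.} Membership in coNP is part of Proposition~\ref{p:main}. Given a CNF formula with $m\ge1$ clauses, take the prefix
\[
\exists p\ \ \exists x\in\{0,1,2\}\ \ \forall y\ \ \exists w,q_1,\dots,q_m,h,
\]
where all variables but $x$ range over $\{0,1\}$, and constants are again final variables with singleton domains. The constraints are \eqref{eq:cons}, then \eqref{eq:chain} with $q_0=y$, and
\[
\sigma(q_m,h,0)\wedge K_1(x,q_m)\wedge K_2(x,h).
\]
By Proposition~\ref{p:out}, the outcomes are the solutions whose prefix $(p,x)$ is winning. Every solution has a coherent $p$. For coherent $p$, the positions $(p,0)$ and $(p,2)$ are winning: set $q_j=y$ for all $j$, and $h=0$. The position $(p,1)$ is winning iff $q_m=0$ can be achieved when $y=1$, that is, iff $p$ is not covering.

Suppose that the CNF formula is unsatisfiable. Then every solution is an outcome. An outcome with $x=0$ has $q_m=0$ or $h=0$, and it remains a solution when $x$ is changed to 1 or to 2 respectively. So 0 is deep-removable.

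Suppose instead that some $p$ is coherent and covering. Then there is an outcome $t$ extending $p$ in which $x$, $y$ and all the $q_j$ are 0, and $h=1$. The tuple $t[x:=2]$ violates $K_2$, and $t[x:=1]$ has the losing prefix $(p,1)$. So 0 is not deep-removable.
\end{proof}

\end{document}
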